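# Roundoff errors compute the rotation set on every fine grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guihéneuf showed that, for a generic area-preserving homeomorphism or $C^1$ diffeomorphism of the torus, the rotation set is the upper limit of the rotation sets of its discretizations. For homeomorphisms these sets do not converge. We prove that for a $C^1$-generic area-preserving diffeomorphism the whole sequence converges, and that each rational interior rotation vector is realized exactly on every sufficiently fine grid. We also prove convergence $C^r$-generically in a Newhouse domain. Area preservation cannot be dropped: convergence fails generically in an open set of dissipative $C^1$ diffeomorphisms.

## 1. Introduction

All maps of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ are homotopic to the identity. Each comes with a lift, written with a capital letter, and nearby maps are given nearby lifts. Distances are measured in the sup norm. Let $\mathcal M(f)$ be the set of invariant probability measures of a homeomorphism $f$. Its rotation set [16] is
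$$\rho(F)=\Big\{\int (F-\mathrm{id})\,d\mu:\ \mu\in\mathcal M(f)\Big\}.$$

Let $E_N=(\frac1N\mathbb Z^2)/\mathbb Z^2$, and let $P_N$ be rounding to the nearest point of $E_N$, with a fixed rule for ties. The *discretization* of $f$ is $f_N=P_N\circ f:E_N\to E_N$. If a cycle of $f_N$ has length $n$ and its lift is displaced by $w\in\mathbb Z^2$ after one period, its rotation vector is $w/n$. Write $\rho(F_N)$ for the set of these vectors, and $\mathrm{Cyc}(f_N)$ for the set of uniform measures on the cycles.

Let $\mathcal C^r$ be the space of area-preserving $C^r$ diffeomorphisms, and $\mathcal D^1$ the space of all $C^1$ diffeomorphisms. "Generic" is meant in the sense of Baire. Convergence of sets is Hausdorff convergence.

### Previous results

Guihéneuf [1] proved the following.

* For a generic homeomorphism whose rotation set has nonempty interior, $\rho(F_N)\to\rho(F)$.
* For a generic area-preserving homeomorphism, the upper limit of $\rho(F_N)$ is $\rho(F)$. However, every nonempty compact subset of $\rho(F)$ is a subsequential limit, so the sequence diverges.

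The best result I know for diffeomorphisms is in his thesis [2, §10.5]. For generic $f\in\mathcal C^1$, the set $\rho(F)$ has nonempty interior and is the upper limit of $\rho(F_N)$. Invariant measures are likewise recovered along subsequences of grids [2, 3]. These results do not say whether a given fine grid sees the rotation set.

Convergence is known for different objects, built from all pseudo-orbits or from multivalued box maps [5, 6].

### New results

**Theorem A.** *For generic $f\in\mathcal C^1$:*

1. *every $v\in\mathbb Q^2\cap\operatorname{int}\rho(F)$ belongs to $\rho(F_N)$ for all sufficiently large $N$;*
2. *$\rho(F_N)\to\rho(F)$ as $N\to\infty$;*
3. *$\mathrm{Cyc}(f_N)\to\mathcal M(f)$ as $N\to\infty$.*

*These conclusions remain true if $f_N$ is replaced by $(g^{(N)})_N$, for any sequence $g^{(N)}\to f$ in $\mathcal D^1$.*

Thus the upper limit in [1, 2] becomes a limit, and the $C^1$ analogue of the statement about all compact subsets is false. The last assertion covers rounding down, by taking $g^{(N)}=f-\frac1{2N}(1,1)$.

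For higher regularity, call a periodic saddle $p$ *essential* if, in the plane, $W^u(\tilde p)$ has transverse intersections with both $W^s(\tilde p)+(1,0)$ and $W^s(\tilde p)+(0,1)$. Let $\mathcal N^r$ be the largest open subset of $\{f\in\mathcal C^r:\operatorname{int}\rho(F)\ne\emptyset\}$ in which maps with a homoclinic tangency of an essential saddle are dense.

As in [1], a vector $v$ is *observable* if, for every $\varepsilon>0$, there is a positive-area set of points $x$ for which $(F^n(x)-x)/n$ has a limit point within $\varepsilon$ of $v$.

**Theorem B.**

1. *For $1\le r\le\infty$ and generic $f\in\mathcal C^r$, the rotation vector of each elliptic periodic orbit belongs to $\rho(F_N)$ for all large $N$.*
2. *For $2\le r\le\infty$ and generic $f\in\mathcal N^r$, we have $\rho(F_N)\to\rho(F)$.*
3. *The set $\mathcal N^\infty$ is nonempty, and for generic $f\in\mathcal N^\infty$ every vector of $\rho(F)$ is observable.*

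By contrast, a generic area-preserving homeomorphism has just one observable vector [1].

Let $\mathcal A\subset\mathcal D^1$ consist of the maps with $\operatorname{int}\rho(F)\neq\emptyset$ whose chain recurrent set is hyperbolic and totally disconnected. This set is open. It is nonempty because the first condition is $C^0$-open [17] and the second is $C^0$-dense [21].

**Theorem C.** *For generic $f\in\mathcal A$ there is a finite set $Q$ such that $\rho(F_N)\subset Q$ for infinitely many $N$, which can be taken to be powers of $2$. The sequence $\rho(F_N)$ does not converge.*

So the generic behaviour of $\rho(F_N)$ is reversed on passing from $C^0$ to $C^1$:

| | area-preserving | dissipative, $\operatorname{int}\rho\ne\emptyset$ |
|---|---|---|
| $C^0$ | diverges [1] | converges [1] |
| $C^1$ | converges (Theorem A) | diverges in an open set (Theorem C) |

I do not obtain a rate of convergence, and I do not know whether $\mathcal N^r$ is dense in $\mathcal C^r$ for $r\ge2$.

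The main idea is as follows. Earlier proofs move a periodic orbit onto one chosen grid. We instead create a periodic orbit with a multiplier very close to $1$. Sliding it along its almost neutral direction brings all its points close to any given fine grid.

## 2. Preliminaries

A periodic orbit is *elliptic* if its multipliers are not real. Its *measure* is the uniform probability measure on it. We use two standard constructions.

**Local perturbations.** Fix a small disc centred at $z$. For $S\in SL_2(\mathbb R)$ near $I$, there is a smooth area-preserving map $h$ supported in the disc, with $h(z)=z$ and $Dh(z)=S$, such that $h\to\mathrm{id}$ in $C^\infty$ as $S\to I$. One takes the time-one map of a cut-off quadratic Hamiltonian.

**Tours.** Let $O_j$, $j\in\mathbb Z/k$, be saddle orbits with periods $n_j$ and displacements $w_j\in\mathbb Z^2$. Suppose a transverse connecting orbit from $O_j$ to $O_{j+1}$ is given for each $j$. The union of all these orbits is a compact hyperbolic set.

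Truncating the connecting orbits gives periodic pseudo-orbits with arbitrarily small errors, which we call *tours*. A tour may make any number $a_j\ge1$ of turns around $O_j$. Its length and displacement are
$$n_*+\sum a_jn_j\qquad\text{and}\qquad w_*+\sum a_jw_j,$$
where $n_*\in\mathbb N$ and $w_*\in\mathbb Z^2$ do not depend on the $a_j$. Tours with the same truncation can be concatenated. By the shadowing lemma [14], each concatenation is shadowed by a saddle orbit with the same rotation vector. The shadowing distance tends to $0$ with the errors.

The next lemma is the easy inclusion, essentially contained in [1].

**Lemma 1.** *Let $g^{(N)}\to f$ uniformly. Every limit point of measures of cycles of $(g^{(N)})_N$ lies in $\mathcal M(f)$. The rotation vector of a cycle with measure $\mu$ is $\int(F-\mathrm{id})\,d\mu+o(1)$, uniformly over the cycles. In particular, all limit points of these vectors lie in $\rho(F)$.*

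*Proof.* The cycles are periodic pseudo-orbits of $f$ with errors tending to $0$. Hence $\int(\varphi\circ f-\varphi)\,d\mu\to0$ for each continuous $\varphi$. The second assertion follows by averaging the displacements along the cycle. ∎

The following elementary observation needs no genericity.

**Lemma 2.** *Let $f$ be a Lipschitz homeomorphism with $\operatorname{int}\rho(F)\neq\emptyset$. Then $\rho(F_N)\to\rho(F)$ along a subsequence.*

*Proof.* By Franks [13], any finite subset of $\mathbb Q^2\cap\operatorname{int}\rho(F)$ is realized by periodic orbits. By Dirichlet's theorem, for infinitely many $N$ all points $p$ of these orbits satisfy $d(Np,\mathbb Z^2)<1/(2\operatorname{Lip}f+2)$. Then $d(f(P_Np),P_Nf(p))<1/(2N)$. So the rounded orbits are cycles of $f_N$ with the same rotation vectors. Conclude with Lemma 1. ∎

## 3. Periodic orbits seen by every fine grid

**Definition.** A saddle orbit $O$ of $f$ is *visible* if there are constants $C,N_0$ and a neighbourhood $\mathcal U$ of $f$ in $\mathcal D^1$ with the following property. For all $g\in\mathcal U$ and all $N\ge N_0$, the map $g_N$ has a cycle with the same period and rotation vector as $O$, which follows the continuation of $O$ for $g$ within distance $C/N$.

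By definition, visibility persists under small $C^1$ perturbations.

The next lemma is the key step. Rational independence was used by Guihéneuf [4] for a different purpose, to study the loss of injectivity of discretized linear maps.

**Lemma 3.** *Let $(p_i)_{i\in\mathbb Z/n}$ be a periodic orbit of $f\in\mathcal D^1$ with least period $n$. Suppose there are vectors $e_i\in\mathbb R^2$ with*
$$Df(p_i)e_i=e_{i+1}\qquad(i\in\mathbb Z/n)$$
*whose $2n$ coordinates are linearly independent over $\mathbb Q$. Then there are $C,N_0,\eta>0$ and an open neighbourhood $\mathcal U\subset\mathcal D^1$ of $f$ such that the following holds.*

*If $g\in\mathcal U$ has a periodic orbit $(q_i)_{i\in\mathbb Z/n}$ with $d(q_i,p_i)<\eta$, then for every $N\ge N_0$ the map $g_N$ has a cycle $(x_i)_{i\in\mathbb Z/n}$ with the same rotation vector and with $d(x_i,q_i)\le C/N$.*

*Proof.* Put $A_i=Df(p_i)$ and $\delta=1/(4+4\max\|A_i\|)$. By Kronecker's theorem, the line $t\mapsto(te_i)_i$ is dense in $\mathbb T^{2n}$. By compactness, some segment $|t|\le R$ of it is $\delta$-dense. Put $C=R\max|e_i|+\delta$.

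Choose $\eta$ and $\mathcal U$ so that the balls $B(p_i,2\eta)$ are disjoint and
$$\|Dg(x)-A_i\|<\frac1{4C}\qquad\text{for }g\in\mathcal U,\ x\in B(p_i,2\eta).$$
Take $N_0>C/\eta$.

Let $N\ge N_0$. Lift the $q_i$ to the plane, so that $G(q_i)=q_{i+1}+w_i$ with $w_i\in\mathbb Z^2$. By $\delta$-density there are $|t|\le R$ and vectors $|\xi_i|\le\delta$ such that
$$Nq_i+te_i+\xi_i\in\mathbb Z^2\qquad\text{for all }i.$$
Set $y_i=te_i+\xi_i$ and $x_i=q_i+y_i/N$. The $x_i$ are grid points and $|y_i|\le C$. Let $\bar A_i$ be the mean of $DG$ on the segment $[q_i,x_i]$. Then
$$N\big(G(x_i)-x_{i+1}-w_i\big)=\bar A_iy_i-y_{i+1}=(\bar A_i-A_i)y_i+(A_i\xi_i-\xi_{i+1}).$$
The right side has norm less than $\frac14+\frac14$. Hence $G(x_i)$ is rounded to $x_{i+1}+w_i$. ∎

A *type* is one of the following countably many conditions on a periodic orbit:

* its rotation vector equals a given $v\in\mathbb Q^2$;
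* its rotation vector lies in a given open disc $B$ with rational centre and radius;
* its measure lies in a given member $Y$ of a fixed countable base of the weak-* topology.

For a type $\tau$, let $\mathcal V^r(\tau)\subset\mathcal C^r$ be the set of maps with a visible orbit of type $\tau$. It is open, so its boundary is nowhere dense. Let $\mathcal R^r$ be the complement of the union of these boundaries. It is residual, and
$$f\in\mathcal R^r\cap\overline{\mathcal V^r(\tau)}\ \Longrightarrow\ f\in\mathcal V^r(\tau).\tag{1}$$

**Lemma 4.** *Let $1\le r\le\infty$. If $f\in\mathcal C^r$ has an elliptic orbit of type $\tau$, then $f\in\overline{\mathcal V^r(\tau)}$.*

*Proof.* We make a series of arbitrarily small perturbations, keeping the name $f$.

*Step 1: a circle of periodic points.* This step is classical; compare [23]. By Zehnder's smoothing theorem [24], we may assume that $f$ is $C^\infty$. Let $p$ be a point of the elliptic orbit, of period $n$. After a local perturbation its multipliers are not roots of unity.

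For any $k$, the Birkhoff normal form gives a smooth area-preserving coordinate $z\in\mathbb C$, centred at $p$, in which
$$f^n(z)=T(z)+O(|z|^{k+1}),\qquad T(z)=e^{2\pi i\,a(|z|^2)}z,$$
with $a$ a real polynomial. The germ $f^{-n}\circ T$ preserves area, and its generating function differs from that of the identity by $O(|z|^{k+2})$. Cut off this difference at radius $s$. This gives an area-preserving map $h$, supported near $p$ and equal to $f^{-n}\circ T$ on a smaller neighbourhood, with $h\to\mathrm{id}$ in $C^k$ as $s\to0$.

Take $k\ge r$; if $r=\infty$, take $k$ large enough for the prescribed neighbourhood of $f$. Replacing $f$ by $f\circ h$, we have $f^n=T$ near $p$.

Choose a small circle $|z|=s_0$. Compose $f$ with $z\mapsto e^{2\pi i\beta\chi(|z|)}z$, where $\chi$ is a bump function with $\chi(s_0)=1$, and $\beta$ is small with $a(s_0^2)+\beta\in\mathbb Q$. The circle now consists of periodic points with a common least period $m$. Their orbits follow that of $p$, so they have type $\tau$ if $s_0$ is small. Let $(p_i)_{i\in\mathbb Z/m}$ be one of them. A tangent vector to the circle gives nonzero vectors $e_i$ with $Df(p_i)e_i=e_{i+1}$ for all $i\in\mathbb Z/m$.

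*Step 2: rational independence.* Conjugate $f$ by local perturbations with disjoint supports, fixing each $p_i$ and having derivative $S_i$ there. This replaces $e_i$ by $S_ie_i$. As the $S_i$ vary near $I$, the tuple $(S_ie_i)_i$ fills a neighbourhood of $(e_i)_i$ in $\mathbb R^{2m}$. So we can make its coordinates linearly independent over $\mathbb Q$.

*Step 3: persistence.* Lemma 3 now provides an open set $\mathcal U\ni f$. Every matrix of trace $2$ in $SL_2(\mathbb R)$ is a limit of hyperbolic matrices. So a local perturbation at $p_0$, within $\mathcal U$, turns $(p_i)$ into a saddle orbit. By Lemma 3 this orbit is visible. ∎

Lemma 4 and (1) prove Theorem B(1).

## 4. Proof of Theorem A

The next lemma uses the classical monotonicity of the projective action under added rotations.

**Lemma 5.** *Let $f\in\mathcal C^1$ have an elliptic periodic point $e$, and let $\mathcal U$ be a neighbourhood of $f$ in $\mathcal C^1$. There is a neighbourhood $U$ of $e$ such that every periodic orbit of $f$ meeting $U$ is an elliptic orbit of some $g\in\mathcal U$, with $G=F$ along it.*

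*Proof.* Let $R_\theta$ be the rotation by $\theta$. The conservative Franks lemma [10, Proposition 7.4] gives $\varepsilon>0$ with the following property. For any periodic orbit and any $\theta\in[0,\varepsilon]$, some $g\in\mathcal U$ agrees with $f$ on that orbit and has derivative $R_\theta Df$ along it.

Identify the space of lines with $\mathbb R/\pi\mathbb Z$. Lift the action of $Df(x)$ on lines to an increasing homeomorphism $\phi_x$ of $\mathbb R$ commuting with translation by $\pi$. Define
$$\Phi^n_{x,\theta}=(\phi_{f^{n-1}x}+\theta)\circ\dots\circ(\phi_x+\theta),\qquad 
\Delta_n(x)=\min_{s\in\mathbb R}\big(\Phi^n_{x,\varepsilon}(s)-\Phi^n_{x,0}(s)\big).$$
The function $\Delta_n$ does not depend on the chosen lifts, and it is continuous.

Let $\ell$ be the period of $e$. Since $e$ is elliptic, $\Phi^\ell_{e,0}$ is a translation in a suitable coordinate on the space of lines. In that coordinate $\Phi^\ell_{e,\varepsilon}$ exceeds it everywhere by at least some $c>0$. Their $k$-th iterates then differ by at least $kc$, so $\Delta_{k\ell}(e)\to\infty$. Fix $m$ with $\Delta_m(e)>\pi$, and put $U=\{\Delta_m>\pi\}$. By monotonicity, $\Delta_n\ge\pi$ on $U$ for all $n\ge m$.

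Let $x\in U$ be periodic, and let $n\ge m$ be a multiple of its period. The translation number of $\Phi^n_{x,\theta}$ is continuous in $\theta$ and increases by at least $\pi$ on $[0,\varepsilon]$. So for some $\theta$ it is not in $\pi\mathbb Z$. For the corresponding $g$, the matrix $Dg^n(x)$ has no invariant line, and the orbit is elliptic. ∎

A generic $f\in\mathcal C^1$ has the following properties.

* **(P1)** Every periodic orbit is a saddle or is elliptic, and stable and unstable manifolds of saddles meet transversally (Robinson [20]). This holds generically in every $\mathcal C^r$.
* **(P2)** There is an elliptic periodic point $e$. Indeed, by Newhouse [19], $f$ is Anosov or has dense elliptic points, and a map homotopic to the identity is not Anosov.
* **(P3)** Every ergodic measure is a limit of measures of periodic orbits. This is the generic form of Mañé's ergodic closing lemma [15]; see [8] for the conservative version.
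* **(P4)** Saddles are dense, and any two saddle orbits are homoclinically related.

To see (P4), recall that $\mathbb T^2$ is the homoclinic class of a saddle orbit $O$ (Bonatti–Crovisier [9, Théorème 1.3]). Any other saddle $q$ has transverse homoclinic points (Takens [22]). So near $q$ there are small discs bounded by arcs of $W^s(q)$ and $W^u(q)$. The dense manifolds $W^u(O)$ and $W^s(O)$ enter these discs. They therefore meet $W^s(q)$ and $W^u(q)$ respectively, and do so transversally by (P1).

Fix $f\in\mathcal R^1$ satisfying (P1)–(P4). We make two observations.

**(i)** *Convex combinations of measures of saddle orbits are dense in $\mathcal M(f)$.* By Lemma 4 and (1), the measure of an elliptic orbit is a limit of measures of saddle orbits of $f$. Now use (P1), (P3) and ergodic decomposition.

**(ii)** *If periodic orbits of type $\tau$ pass arbitrarily close to $e$, then $f$ has a visible orbit of type $\tau$.* Indeed, Lemmas 5 and 4 give $f\in\overline{\mathcal V^1(\tau)}$, and (1) applies.

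*Proof of assertions 2 and 3.* Let a basic open set $Y$ meet $\mathcal M(f)$. By (i), it contains a convex combination of the measures of distinct saddle orbits $O_1,\dots,O_k$. Given an open neighbourhood $U$ of $e$, choose a further saddle orbit $O_0$ meeting $U$.

By (P4) there are tours through $O_0,\dots,O_k$. Fix a truncation with small errors. Then take $a_0=1$, and take $a_1,\dots,a_k$ large and in suitable proportions. The shadowing orbit meets $U$, and its measure lies in $Y$.

By (ii), $f$ has a visible orbit with measure in $Y$. Hence $\mathrm{Cyc}(f_N)$ meets $Y$ for all large $N$. Compactness of $\mathcal M(f)$ and Lemma 1 give assertion 3. Integrating $F-\mathrm{id}$ gives assertion 2.

*Proof of assertion 1.* Let $v\in\mathbb Q^2\cap\operatorname{int}\rho(F)$. By (i), $v$ is interior to the convex hull of the rotation vectors of finitely many saddle orbits $O_1,\dots,O_k$. So the vectors $z_j=w_j-n_jv$ span $\mathbb Q^2$, and $\sum b_jz_j=0$ for some positive integers $b_j$.

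Given $U$, choose $O_0$ and the truncation as before, and keep $a_0=1$. Put $z_*=w_*+w_0-(n_*+n_0)v\in\mathbb Q^2$. There are integers $s\ge1$ and $c_1,\dots,c_k$ such that
$$s z_*+\sum_{j=1}^k c_jz_j=0.$$
After adding a multiple of $(b_j)$, all $c_j$ are at least $s$. Concatenate $s$ tours making a total of $c_j$ turns around $O_j$ for each $j\ge1$. The shadowing orbit meets $U$ and has rotation vector exactly $v$. By (ii), $f$ has a visible orbit with rotation vector $v$.

Finally, visibility is uniform on a neighbourhood of $f$ in $\mathcal D^1$, and Lemma 1 allows varying maps. So the same proof applies to $(g^{(N)})_N$. ∎

## 5. Proof of Theorem B(2) and B(3)

We use a theorem of Addas-Zanata [7, Theorem 6]. If $g\in\mathcal C^2$ and $0\in\operatorname{int}\rho(G)$, then $G$ has a periodic saddle $\tilde q$ such that $W^u(\tilde q)$ meets every integer translate of $W^s(\tilde q)$.

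Apply this to $G^n-w$. It follows that if $g\in\mathcal C^2$ satisfies (P1), then each rational $w/n\in\operatorname{int}\rho(G)$ is the rotation vector of an essential saddle.

The next lemma adapts Newhouse's construction [19] of elliptic orbits near a tangency.

**Lemma 6.** *Let $g\in\mathcal C^r$ have essential saddles $p$ and $q$, and suppose the orbit of $p$ has a homoclinic tangency. Then arbitrarily small $C^r$ perturbations of $g$ have elliptic orbits with rotation vector arbitrarily close to that of $q$.*

*Proof.* Assume that $p$ and $q$ have different orbits; otherwise omit the connections between them below.

The lift of $W^s(q)\cup W^u(q)$ contains paths from $\tilde q$ to $\tilde q+(1,0)$ and to $\tilde q+(0,1)$, together with all their integer translates. It therefore meets every unbounded connected set. By the inclination lemma, $W^u(\tilde p)$ is unbounded. Distinct unstable manifolds are disjoint, so there is a point $z_1\in W^u(p)\cap W^s(q)$. Symmetrically, there is $z_2\in W^u(q)\cap W^s(p)$.

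Let $z_0$ be the tangency point, and let $H$ be the closure of the union of the orbits of $z_0,z_1,z_2$. Fix disjoint closed discs centred at these three points and containing no other point of $H$. Post-compose $g$ with local perturbations in these discs whose derivatives at the centres are small rotations. The dynamics on $H$ is unchanged. At each $z_i$ the unstable direction is rotated and the stable direction is unchanged. So we can make all three intersections transverse, with an arbitrarily small angle $\beta>0$ at $z_0$.

Consider a tour that follows each of the three connecting orbits once and makes many turns around the orbit of $q$. Take its errors small, and then the number of turns large. The shadowing orbit has these properties:

* Its rotation vector is close to that of $q$.
* It meets the disc around $z_0$ in a single point $z'$, close to $z_0$.
* Its unstable multiplier $\lambda$ satisfies $\lambda^2\ge3$.
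* The angle $\beta'$ between its stable and unstable directions at $z'$ is close to $\beta$, by continuity of the hyperbolic splitting near $H$.

In an orthonormal basis starting with the unstable direction, the return derivative at $z'$ is
$$A=\begin{pmatrix}\lambda&b\\0&\lambda^{-1}\end{pmatrix},\qquad |b|\tan\beta'=|\lambda-\lambda^{-1}|.$$
The trace of $R_\theta A$ is $(\lambda+\lambda^{-1})\cos\theta+b\sin\theta$. It vanishes for some small $\theta$ with $|\tan\theta|\le2\tan\beta'$.

A local perturbation at $z'$ with derivative $R_\theta$ therefore makes the orbit elliptic. It can be supported inside the disc around $z_0$, in a disc whose radius does not depend on $\beta$. So it is $C^r$-small when $\beta$ is small. ∎

*Proof of B(2).* Let $f\in\mathcal N^r$, and let a rational disc $B$ meet $\rho(F)$. Choose a rational $v\in B\cap\operatorname{int}\rho(F)$. It remains an interior rotation vector for nearby maps [17].

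Perturb $f$ to satisfy (P1). It then has an essential saddle with rotation vector $v$, and this property is open. Perturb again to obtain a tangency of an essential saddle, and apply Lemma 6. Thus $f$ lies in the closure of the open set $\mathcal E(B)$ of maps having an elliptic orbit with rotation vector in $B$.

If moreover $f\in\mathcal R^r$, then Lemma 4 and (1) show that $\rho(F_N)$ meets $B$ for all large $N$. Compactness of $\rho(F)$ and Lemma 1 finish the proof. ∎

*Proof of B(3).* A generic $f\in\mathcal N^\infty$ avoids the boundaries of all the sets $\mathcal E(B)$. By the preceding proof, the rotation vectors of its elliptic orbits are dense in $\rho(F)$.

For $C^\infty$-generic maps, every elliptic orbit satisfies the hypotheses of Moser's twist theorem and is therefore Lyapunov stable [18, 20]. All nearby points then have the same rotation vector, which is thus observable. The set of observable vectors is closed, so it contains $\rho(F)$.

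It remains to show that $\mathcal N^\infty\neq\emptyset$. For large $a$, consider the map $(x_t,y_t)\mapsto(x_{t+1},y_{t+1})$ defined by
$$y_{t+1}-y_t=a\sin2\pi x_t,\qquad x_{t+1}-x_t=a\sin2\pi y_{t+1}.$$
Invert the sines near the integers and apply the contraction principle. This shows that every sequence in $\mathbb Z^2$ with steps of norm at most $1$ lies within $1/8$ of a unique orbit. Along these orbits all entries of the derivative are positive, so they project to a hyperbolic set.

Hence the rotation set contains $[-1,1]^2$, and the origin is a fixed saddle with transverse homoclinic orbits in the classes $(1,0)$, $(0,1)$ and $(1,1)$. A twist supported in a small disc centred on the third orbit turns that orbit into a tangency. The origin remains essential, and the rotation set keeps nonempty interior.

By Duarte's theorem [12], a smooth area-preserving map with a homoclinic tangency of a fixed saddle lies in the closure of an open set in which tangencies of the continuation of that saddle are dense. So $\mathcal N^\infty\ne\emptyset$. ∎

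## 6. Proof of Theorem C

We perturb at random on the scale of the grid and use a first moment bound.

### 6.1. Uniform constants

Since $C^2$ maps are dense, it suffices to prove that the first assertion holds generically near each $C^2$ map $f_0\in\mathcal A$. Divergence then follows from Lemma 2.

The chain recurrent set of $f\in\mathcal A$ consists of finitely many sinks and sources, together with a hyperbolic set $\Lambda_f$ of saddle type. The set $\Lambda_f$ is totally disconnected, so it contains no attractor. By the Bowen–Ruelle theorem [11, Chapter 4], the pressure of $-\log\|Df_0|_{E^u}\|$ on $\Lambda_{f_0}$ is negative.

There are therefore an open neighbourhood $\mathcal U\subset\mathcal A$ of $f_0$ and constants $M\ge1$, $\theta<1$ such that every $f\in\mathcal U$ satisfies $\|Df\|\le M$ and the following.

* **(H1)** For small $\delta$, every periodic $\delta$-pseudo-orbit of length $n$ is $M\delta$-shadowed by a point $p$ with $f^n(p)=p$.
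* **(H2)** $\displaystyle\sum_{p\in\Lambda_f,\ f^n(p)=p}|\det(I-Df^n(p))|^{-1}\le M\theta^n$ for all $n\ge1$.

Property (H1) is the Anosov closing lemma [14], since periodic pseudo-orbits with small errors lie near the chain recurrent set. For (H2), the determinant is comparable to the unstable multiplier, and periodic points form separated sets by expansiveness. So negative pressure gives the bound for $f_0$. It extends to $\mathcal U$ because, under the conjugacy from $\Lambda_{f_0}$ to $\Lambda_f$, the unstable derivatives are uniformly close.

Put $c=M+2$, and fix $K\ge1$ so large that $\theta_1=\theta(1+c/K)^2<1$. Define
$$b(m,D,k)=\sum_{n>k}M(n+1)^m(2D+2c)^{2m}\theta_1^n .$$
For fixed $m$ and $D$, this tends to $0$ as $k\to\infty$.

Put $D_0=(2M+1)(K+1)$. Choose $n_0$ larger than the periods of all sinks and sources, with $b(1,D_0,n_0)<1/4$. Let $Q$ be a finite set containing the rotation vectors of all orbits of period at most $n_0$ of all maps in $\mathcal U$.

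Now fix $f\in\mathcal U$ and a small $\varepsilon>0$. From here on, constants may depend on $f$ and $\varepsilon$ but not on $N$, and $N$ is large.

### 6.2. A random discretization

There is a constant $L$ and, for each large $N$, a random $\varepsilon N$-Lipschitz map $u:\mathbb T^2\to[-K,K]^2$ with two properties:

* each $u(x)$ is uniformly distributed;
* the values at points pairwise more than $L/N$ apart are independent.

To construct it, put $\ell=32K/\varepsilon$ and $k=\lfloor N/\ell\rfloor$. For $j\in E_k$ let
$$\varphi_j(x)=\min\{1,\max\{0,\,2-2k\,d(x,j)\}\}.$$
At each point, at most four of these functions are nonzero and at least one equals $1$. Take independent uniform $\xi_j\in[0,1]^2$. Then $\sum_j\varphi_j(x)\xi_j$ is $8k$-Lipschitz in $x$ and uniform modulo $\mathbb Z^2$. Applying the tent map $\mathbb R/\mathbb Z\to[-K,K]$ to each coordinate gives $u$, with $L=4\ell$.

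Let $\gamma=P_N\circ(f+u/N)$ on $E_N$.

**Claim.** *For all large $N$, with positive probability every cycle of $\gamma$ has rotation vector in $Q$.*

The claim implies the theorem. Almost surely there are no ties in the rounding. Mollifying $u$ then gives a diffeomorphism $g$ with $g_N=\gamma$, $|G-F|\le K/N$ and $\|Dg-Df\|\le\varepsilon$, and all maps near $g$ have the same discretization on $E_N$. So for each $N_0$, the maps with $\rho(G_N)\subset Q$ for some power of two $N\ge N_0$ contain an open dense subset of $\mathcal U$. Intersect these sets over $N_0$.

### 6.3. Counting loops

Let $V$ be a compact neighbourhood of $\Lambda_f$ containing no sink or source. For $D\ge K+1$, an *$(m,D)$-loop* is a sequence $(x_i)_{i\in\mathbb Z/n}$ in $E_N\cap V$, with a set $J$ of at most $m$ indices called *jumps*, such that:

* $d(f(x_i),x_{i+1})\le D/N$ for $i\in J$;
* $\gamma(x_i)=x_{i+1}$ for $i\notin J$;
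* the points $x_i$ with $i\notin J$ are pairwise more than $L/N$ apart.

**Lemma 7.** *For fixed $m,D$ and large $N$, the probability that there is an $(m,D)$-loop of length greater than $k$ is at most $b(m,D,k)$.*

*Proof.* Fix the length $n$ and the set $J$. There are at most $(n+1)^m$ choices of $J$. Put $j=|J|$.

By (H1), any sequence that can occur as such a loop is shadowed by some $p\in\Lambda_f$ with $f^n(p)=p$. Put $y_i=N(x_i-f^i(p))$, so that $|y_i|\le MD$. Define a linear map of $\mathbb R^{2n}$ by
$$(\mathcal Ly)_i=Df(f^ip)\,y_i-y_{i+1}.$$
It satisfies $|\det\mathcal L|=|\det(I-Df^n(p))|$. By uniform continuity of $Df$, for $N$ large independently of $n$, we have $|(\mathcal Ly)_i|\le K+1$ off $J$ and $|(\mathcal Ly)_i|\le D+1$ on $J$.

For fixed $p$, the possible vectors $y$ lie in a translate of $\mathbb Z^{2n}$. The map $\mathcal L$ sends the unit cubes centred at them into a box with half-sides $K+c$ off $J$ and $D+c$ on $J$. Comparing volumes, their number is at most
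$$\frac{(2K+2c)^{2(n-j)}(2D+2c)^{2j}}{|\det(I-Df^n(p))|}.$$
By separation and independence, each sequence is a loop with probability at most $(2K)^{-2(n-j)}$. Sum over $p$ using (H2), and then over $J$ and $n$. ∎

### 6.4. Proof of the claim

Choose constants in the following order.

1. Put $D_1=K+1+ML$, and take $n_1$ with $b(1,D_1,n_1)<1/4$.
2. Let $\Sigma$ be the finite set of points of $\Lambda_f$ of period at most $n_1$. Put $m=|\Sigma|$.
3. Put $D_2=K+1+2M^2D_1$ and $D_3=(2M+1)D_2$. Take $n_2$ with $b(m+1,D_3,n_2)<1/4$.
4. Take an integer $T>n_2+m\big(1+n_2(2MD_2+1)^2\big)$.

By Lemma 7, with positive probability there is no $(1,D_0)$-loop longer than $n_0$, no $(1,D_1)$-loop longer than $n_1$, and no $(m+1,D_3)$-loop longer than $n_2$. Fix such a $\gamma$. Let $Z$ be the set of grid points within $MD_1/N$ of $\Sigma$.

**Step 1.** *If $x_i,\dots,x_j$ is a $\gamma$-orbit segment in $V$, with $i<j$ and $d(x_i,x_j)\le L/N$, then one of $x_i,\dots,x_{j-1}$ lies in $Z$.*

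Take a shortest subsegment whose endpoints are within $L/N$, and delete its last point. The result is a $(1,D_1)$-loop, so its length is at most $n_1$. By (H1) it lies in $Z$.

For the next step, define a *circuit* to be a cyclic sequence in $E_N\cap V$ with at most $m$ jumps, each of error at most $D_2/N$, such that $x_i\notin Z$ and $\gamma(x_i)=x_{i+1}$ at every other index. No separation is required. By Step 1, a circuit has at least one jump.

**Step 2.** *Every circuit has length less than $T$.*

Suppose not, and take a shortest circuit of length $n\ge T$.

First suppose $n\ge2T$. If two non-jump points $x_i,x_j$ are within $L/N$, exchange their successors and declare $i,j$ to be jumps. This splits the sequence into two cyclic sequences, and the new errors are at most $D_1/N$. By Step 1, each of the two arcs between $i$ and $j$ contained a jump. So each piece has at most $m$ jumps and is a circuit. One piece has length at least $T$, contradicting minimality. Hence no such pair exists, and the circuit is an $(m,D_2)$-loop longer than $n_2$. This has been excluded.

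Now suppose $n<2T$. The circuit is shadowed within $MD_2/N$ by a periodic orbit, of least period $k$ say. Between consecutive jumps its points are distinct, by Step 1. Counting grid points near the periodic orbit gives
$$n\le m\big(1+k(2MD_2+1)^2\big),$$
so $k>n_2$. There are only finitely many periodic points of period less than $2T$. So for large $N$, any $k$ consecutive points of the circuit are pairwise more than $L/N$ apart. They close up to an $(m+1,D_3)$-loop of length $k$. This has also been excluded.

**Step 3.** *Every cycle $\omega$ of $\gamma$ has rotation vector in $Q$.*

By (H1), $\omega$ is shadowed within $M(K+1)/N$ by a periodic orbit $O$ of $f$ with the same rotation vector. If $O$ is a sink or a source, we are done. Otherwise $\omega\subset V$, and $\omega$ meets $Z$ by Step 1.

Suppose $\omega$ has $T$ consecutive points outside $Z$. Declare its visits to $Z$ to be jumps. Whenever two visits are near the same point of $\Sigma$, exchange their successors and keep the piece containing those $T$ points. At the end at most $m$ jumps remain. The successor of each jump point $x$ is $\gamma(x')$ for some $x'\in Z$ near the same point of $\Sigma$ as $x$, so its error is at most $D_2/N$. We have built a circuit of length at least $T$, contradicting Step 2.

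Thus $\omega$ returns to $Z$ at least once every $T$ steps. So $\omega$, and hence $O$, lies within a constant times $1/N$ of $\Sigma$. A finite union of hyperbolic periodic orbits is locally maximal, so $O\subset\Sigma$ for large $N$.

Let $k$ be the least period of $O$. Since $\Sigma$ is a fixed finite set, any $k$ consecutive points of $\omega$ are pairwise more than $L/N$ apart. They close up with error at most $D_0/N$, and so form a $(1,D_0)$-loop. Hence $k\le n_0$, and the rotation vector lies in $Q$.

This proves the claim and Theorem C. ∎
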